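\documentclass[11pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Nonmatrix identities: a direct proof]{Group algebras and enveloping
algebras with nonmatrix identities: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field of characteristic $p>0$. Riley and Wilson determined which
restricted enveloping algebras and group algebras over $K$ satisfy a polynomial
identity that fails in $M_2(K)$. We give a short proof of their characterization
from textbook results. It needs neither the Passman--Petrogradsky classification
of the PI-algebras in these classes nor the theorems of Braun and Kemer on the
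radical. The main step is to specialize all but two variables in a shortest
relation among products of commutators.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The group algebras and restricted enveloping algebras that satisfy a polynomial
identity over a field $K$ of characteristic $p>0$ were classified by Passman
\cite{Pa72,Pa90} and Petrogradsky \cite{Pe}. Building on this, Riley and Wilson
\cite[Theorems 1.1 and 1.2]{RW} found those that satisfy a \emph{nonmatrix
identity}, meaning one that fails in $M_2(K)$. The purpose of this note is to
prove their two theorems directly, for every $p$ and every $K$, finite or infinite.

For $R=u(L)$ or $K[G]$, we write $\omega(R)$ for the augmentation ideal. For any
algebra $R$, the ideal generated by all $[x,y]=xy-yx$ is written $\gamma^2(R)$.

\begin{theorem}[Riley--Wilson]\label{thm:L}
Let $L$ be a restricted Lie algebra over a field of characteristic $p>0$.
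Each of these conditions implies the others\textup{:}
\begin{enumerate}
\item some nonmatrix identity holds in $u(L)$\textup{;}
\item some nonmatrix identity holds in $\omega(u(L))$\textup{;}
\item $L'$ is $p$-nil of bounded index, and there is a restricted ideal $A$ of
$L$ with $\dim L/A<\infty$ and $\dim A'<\infty$\textup{;}
\item the ideal $\gamma^2(u(L))$ is nil of bounded index.
\end{enumerate}
\end{theorem}

\begin{theorem}[Riley--Wilson]\label{thm:G}
Let $G$ be a group and $K$ a field of characteristic $p>0$.
Each of these conditions implies the others\textup{:}
\begin{enumerate}
\item some nonmatrix identity holds in $K[G]$\textup{;}
\item some nonmatrix identity holds in $\omega(K[G])$\textup{;}
\item $G'$ is a $p$-group of finite exponent, and there is a normal subgroup $A$
of $G$ with $|G:A|<\infty$ and $|A'|<\infty$\textup{;}
\item the ideal $\gamma^2(K[G])$ is nil of bounded index.
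\end{enumerate}
\end{theorem}

The proof in \cite{RW} takes $A$ from the Passman--Petrogradsky classification.
It then bounds the nil index using Braun's theorem on the radical of a finitely
generated PI-algebra \cite{Br} and an induction on derived length. Usefi's later
extension to Lie superalgebras \cite{Us} also quotes the classification, and
obtains (i)$\Rightarrow$(iv) from Kemer's theorem \cite{Ke} on the radical of a
relatively free algebra in a nonmatrix variety. The classification itself is
usually proved by studying the sets $\Delta_k$ of elements whose centralizers have
codimension, or index, at most $k$. These need not be subspaces or subgroups. One
shows that some $\Delta_k$ is large, controls what it generates, and applies
P.~M.~Neumann's theorem on bilinear maps or the theorem of B.~H.~Neumann and
Wiegold on groups with bounded conjugacy classes; see \cite[Section 5]{BW}.

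None of this is needed below. Lemma~\ref{lem:two} extracts from any polynomial
identity a single relation in two variables. For Lie algebras, one comparison of
degrees in this relation produces $A$. For groups, one follows a single element of
its support. The derived length induction also disappears, because a bound on
individual commutators already suffices to prove (iv).

To our knowledge, this use of Lemma~\ref{lem:two} is new. The other ingredients
are known, and we prove them again so that nothing is quoted from \cite{RW}.
Their sources are given as they appear.

\section{Nonmatrix identities}

Throughout, $K$ has characteristic $p>0$, and algebras other than ideals are
unital. Products such as $ES$, with $S$ an algebra, denote linear spans. Apart
from basic ring theory, we use the following classical results. The last two are
needed only for groups.

\begin{itemize}
\item (Posner \cite{Po}, in Rowen's form \cite{Ro}.) If $P$ is a prime PI-algebra
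with centre $Z$, and $F$ is the fraction field of $Z$, then $P$ embeds in
$P\otimes_ZF$, which is a finite-dimensional central simple $F$-algebra.
\item (PBW, after Jacobson \cite{Ja}.) The ordered monomials with exponents less
than $p$ in a basis $\{e_i\}$ of $L$ form a basis of $u(L)$. For the degree
filtration, $\gr u(L)$ is the truncated polynomial algebra
$s(L)=K[\{e_i\}]/(\{e_i^p\})$.
\item (Engel \cite{Ja}.) A Lie algebra of nilpotent operators on a
finite-dimensional space is strictly triangular in some basis.
\item (B.~H.~Neumann's covering lemma \cite{Ne}.) If a group is a finite union of
cosets of subgroups, then one of these subgroups has finite index.
\item (Schur--Baer; see \cite{Rs}.) A group with only finitely many commutators
has finite derived subgroup.
\end{itemize}

We start with four facts about general algebras. The deduction of nilness from
Posner's theorem is standard; compare \cite[Section 3]{Us}.

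\begin{proposition}\label{prop:nil}
If $R$ satisfies a nonmatrix identity $f$, then $\gamma^2(R)$ is nil, and $R$
satisfies $([x,y]z)^q=0$ for some power $q$ of $p$.
\end{proposition}

\begin{proof}
Let $P$ be a prime quotient of $R$, and let $Q=P\otimes_ZF$ have dimension $n^2$
over $F$. If $Z$ is finite, then $P=Q\cong M_n(F)$ by Wedderburn's theorems.
If $Z$ is infinite, choose an $F$-basis of $Q$ inside $P$. In this basis $f$ is a
polynomial map that vanishes whenever all coordinates lie in $Z$. Its coefficients
are therefore zero, and $f$ holds in $Q\otimes_F\overline F\cong M_n(\overline F)$.
In both cases $M_n(K)$ satisfies $f$, so $n=1$. Thus $\gamma^2(R)$ lies in every
prime ideal, and hence is nil.

Apply this to the algebra of all functions $R^3\to R$, which also satisfies $f$.
If $x,y,z$ are the three projections, then $[x,y]z$ is nilpotent. This is the
second assertion.
\end{proof}

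The next lemma is known \cite[Proposition 4.1.11]{BMPZ}. Its proof is Latyshev's
version \cite{La} of Regev's counting argument \cite{Re}.

\begin{lemma}\label{lem:count}
Every PI-algebra satisfies, for some $n\ge1$, an identity
\begin{equation}\label{eq:many}
\sum_{\sigma\in S_n}\alpha_\sigma[x_1,y_{\sigma(1)}]\cdots[x_n,y_{\sigma(n)}]=0,
\qquad\alpha_\sigma\in K\text{ not all zero.}
\end{equation}
\end{lemma}

\begin{proof}
Take a multilinear identity of degree $d$, and consider the words that use each of
$2n$ ordered letters exactly once. A word with a decreasing subsequence of length
$d$ can be cut as $w_0w_1\cdots w_d$, where the first letters of $w_1,\dots,w_d$
decrease. Applied to these $d$ blocks, the identity rewrites it in terms of
lexicographically smaller words. So, modulo identities, the words without such a
subsequence span all the others.

In one of these words, label each letter by the length of the longest decreasing
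subsequence ending there. Letters with equal labels occur in increasing order, so
the word is determined by the labelling of its letters and that of its positions.
Hence there are at most $d^{4n}$ such words. Once $n!>d^{4n}$, the $n!$ products
in \eqref{eq:many} are linearly dependent modulo identities.
\end{proof}

Here is the key observation.

\begin{lemma}\label{lem:two}
Let $S$ be a nonzero algebra, $X$ a set, and $[\ ,\ ]\colon X\times X\to S$ any
function that satisfies a relation \eqref{eq:many} for all $x_i,y_i\in X$. Then
there are $0\ne c\in S$ and finitely many $a_k,b_k\in S$ and $u_k,v_k\in X$ such that
\begin{equation}\label{eq:two}
c\,[x,y]=\sum_k a_k[u_k,y]\,b_k[x,v_k]\qquad\text{for all }x,y\in X.
\end{equation}
\end{lemma}

\begin{proof}
Choose the relation with $n$ least, and renumber the $y_i$ so that
$\alpha_{\mathrm{id}}\ne0$. By minimality, we can fix $x_i,y_i\in X$ for $i<n$ so that
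$$
c=\sum_{\sigma(n)=n}\alpha_\sigma[x_1,y_{\sigma(1)}]\cdots[x_{n-1},y_{\sigma(n-1)}]\ne0.
$$
(If $n=1$, then $c=\alpha_{\mathrm{id}}$.) Put $x_n=x$ and $y_n=y$ in
\eqref{eq:many}. The terms with $\sigma(n)=n$ add up to $c[x,y]$. In every other
term, $x$ occurs in the last bracket and $y$ in an earlier one.
\end{proof}

The last general fact is a form of Passman's matrix argument
\cite[Lemma 3.2]{Pa97}, which Riley and Wilson also use.

\begin{lemma}\label{lem:matrix}
Let $S=Ct_1+\dots+Ct_m$ be an algebra, where $C$ is a commutative subalgebra, and
let $q$ be a power of $p$. Suppose that $E\subseteq C$, that $SE\subseteq ES$, and
that $e^q=0$ for all $e\in E$. Then $r^{m^2q}=0$ for every $r$ in the ideal $ES$.
\end{lemma}

\begin{proof}
Since $t_ir\in ES$, we can write $t_ir=\sum_jc_{ij}t_j$ with $c_{ij}\in EC$.
The $q$th power map is a ring endomorphism of $C$, so $c_{ij}^q=0$. As these $m^2$
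elements commute, any product of $m^2q$ of them is zero. Hence $t_ir^{m^2q}=0$ for
all $i$, and so $Sr^{m^2q}=0$.
\end{proof}

We can now dispose of the easy implications in both theorems, as in \cite{RW}.
Let $R=u(L)$ or $K[G]$, and note that $[e_{12},e_{21}]$ is invertible in $M_2(K)$.
Thus $[x,y]^N$ is nonmatrix for every $N$, which gives
(iv)$\Rightarrow$(i)$\Rightarrow$(ii). If a nonmatrix identity $f$ holds in
$\omega(R)$, then $f([x,y]z_1,\dots,[x,y]z_n)$ holds in $R$ and is nonmatrix for
the same reason. So (ii)$\Rightarrow$(i).

\subsection*{Enveloping algebras}

The ideal $A$ in the next proof was introduced by Bahturin \cite{Ba}. Relations
such as \eqref{eq:many} have been studied in $s(L)$ before, by means of the sets
$\Delta_k$; see Giambruno and Petrogradsky \cite{GP}.

\begin{proposition}\label{prop:L}
If $u(L)$ is a PI-algebra, then $L$ has a restricted ideal $A$ with
$\dim L/A<\infty$ and $\dim A'<\infty$.
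\end{proposition}

\begin{proof}
Substitute elements of $L$ in the identity of Lemma~\ref{lem:count}, and pass to
the degree $n$ component of $\gr u(L)$. This shows that the Lie bracket
$L\times L\to L\subseteq s(L)$ satisfies \eqref{eq:many} in $s(L)$. Hence
\eqref{eq:two} holds with $X=L$ and $S=s(L)$.

Write $L=F\oplus W$ as a vector space, with $F$ finite-dimensional and large enough
that $c$ and all $a_k,b_k$ lie in $s(F)$. Grade $s(L)=s(F)\otimes s(W)$ by giving
$F$ degree $0$ and $W$ degree $1$. The subspace
$$
V=\{z\in L: [u_k,z]\in W\text{ and }[z,v_k]\in W\text{ for all }k\}
$$
has finite codimension in $L$. For $x,y\in V$, the right side of \eqref{eq:two} is
homogeneous of degree $2$. The degree $1$ part of the left side is $c\otimes w$,
where $w$ is the $W$-component of $[x,y]$. Since $c\neq0$, we get $w=0$. Therefore
$$[V,V]\subseteq F.$$

Let $A=\{z\in L:\dim[z,L]<\infty\}$. This is a restricted ideal, being the preimage
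under $\ad$ of the ideal of finite rank operators in $\End L$. It contains $V$,
since $[V,V]$ and $L/V$ are finite-dimensional. So $A$ has finite codimension, and
$A=V+U$ with $\dim U<\infty$. Finally, $A'\subseteq F+[U,L]$ is finite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
Put $R=u(L)$, so that $\gamma^2(R)=L'R$. Consider the condition
\begin{itemize}
\item[$(*)$] there is an ideal $A$ as in (iii), every element of $L'$ is nilpotent
in $R$, and for some power $q$ of $p$ we have $[x,y]^q=0$ for all $x,y\in L$.
\end{itemize}
Clearly (iii) implies $(*)$, and (i) implies $(*)$ by Propositions~\ref{prop:nil}
and~\ref{prop:L}. Also $(*)$ and (iv) together give (iii). It remains to deduce
(iv) from $(*)$. We do so by the three reductions of \cite{RW}, which still work
under this weaker hypothesis.

Let $H$ be the image of a Lie ideal of $L$ in a quotient $S$ of $R$, so that
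$HS=SH$. \emph{If $H$ is finite-dimensional and consists of nilpotent elements,
then $HS$ is nilpotent.} Indeed, the subalgebra generated by $H$ is spanned by
ordered monomials in a basis of $H$, so it is finite-dimensional. Engel's theorem,
applied to left multiplication on it, gives $H^k=0$ for some $k$. Then
$(HS)^k=H^kS=0$.

First, this shows that $A'R$ is nilpotent. Put $S=R/A'R$.

Second, the image of $A$ generates a commutative subalgebra $C$ of $S$, and $S$ is
a finitely generated left $C$-module by PBW. Let $E\subseteq C$ consist of the
images of the elements $[a,x]$ with $a\in A$ and $x\in L$. This set is closed under
bracketing with $L$, so $SE\subseteq ES$. By Lemma~\ref{lem:matrix}, $ES$ is nil of
bounded index.

Third, the image of $A$ in $S/ES$ is central, so the image of $L'$ there is
finite-dimensional. Hence the image of $L'R$ in $S/ES$ is nilpotent.

The product of the three indices bounds the nil index of $\gamma^2(R)$.
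\end{proof}

\subsection*{Group algebras}

Write $(x,y)=xyx^{-1}y^{-1}$ and ${}^gx=gxg^{-1}$. Covering by cosets of
centralizers is a standard device in this subject; see \cite{Pa72}, and \cite{CLMR}
for a purely group-theoretic counterpart of the next result.

\begin{proposition}\label{prop:G}
If $K[G]$ is a PI-algebra, then $G$ has a normal subgroup $A$ with $|G:A|<\infty$
and $|A'|<\infty$.
\end{proposition}

\begin{proof}
Let $H$ be any subgroup of $G$. By Lemmas~\ref{lem:count} and~\ref{lem:two},
\eqref{eq:two} holds with $X=H$ and $S=K[H]$. When the brackets are expanded, $y$
stands to the left of $x$ in every term except $cxy$. Fix $g$ in the support of
$c$. Then $gxy$ must occur in the support of one of the other terms. Hence there is
a finite set $T\subseteq H$ such that
\begin{equation}\label{eq:swap}
xy\in TyTxT\qquad\text{for all }x,y\in H.
\end{equation}

Let $A$ be the normal subgroup of elements with finitely many conjugates in $G$.
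Take $H=G$ in \eqref{eq:swap} and fix $x$. For $r,s,t\in T$, the equation
$xy=rysxt$ says that $y^{-1}(r^{-1}x)y=sxt$. Its solutions $y$, if any, form a coset
of the centralizer of $r^{-1}x$. These finitely many cosets cover $G$, so some
$r^{-1}x$ lies in $A$ by the covering lemma. Thus $G=TA$, and $A$ has finite index.

Now take $H=A$ in \eqref{eq:swap}, with a new finite set $T\subseteq A$. The
centralizer $V$ of $T$ in $A$ has finite index, say $A=UV$ with $U\subseteq A$
finite. By \eqref{eq:swap}, $(v,v')\in TTT$ for all $v,v'\in V$. Every commutator of
$A$ has the form
$$
(uv,u'v')={}^{u}(v,u')\cdot{}^{uu'}(v,v')\cdot(u,u'v'),
\qquad u,u'\in U,\quad v,v'\in V.
$$
Each of the three factors takes only finitely many values, because $U$ and $T$ are
finite and the elements of $U$ have finitely many conjugates. By the Schur--Baer
theorem, $A'$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
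Put $R=K[G]$, so that $\gamma^2(R)=(G'-1)R$. This time consider
\begin{itemize}
\item[$(*)$] there is a subgroup $A$ as in (iii), $G'$ is a $p$-group, and for some
power $q$ of $p$ we have $(x,y)^q=1$ for all $x,y\in G$.
\end{itemize}
We have $(x,y)-1=[x,y]x^{-1}y^{-1}$ and $(g-1)^{p^k}=g^{p^k}-1$. So (i) implies
$(*)$ by Propositions~\ref{prop:nil} and~\ref{prop:G}, and $(*)$ and (iv) together
give (iii). Since (iii) implies $(*)$, it again remains to deduce (iv) from $(*)$.

The augmentation ideal of a finite $p$-group is nilpotent. Hence, if a normal
subgroup of $G$ has a finite $p$-group $H$ as its image in a quotient $S$ of $R$,
the ideal $(H-1)S=S(H-1)$ is nilpotent. In particular, $(A'-1)R$ is nilpotent.

In $S=R/(A'-1)R$, the image $C$ of $K[A]$ is commutative, and $S$ is a finitely
generated left $C$-module. Let $E\subseteq C$ consist of the images of the elements
$(a,x)-1$ with $a\in A$ and $x\in G$. This set is closed under conjugation by $G$,
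so $SE\subseteq ES$. By Lemma~\ref{lem:matrix}, $ES$ is nil of bounded index.

In $S/ES$ the image of $A$ is central, so the image of $G$ has finitely many
commutators. By the Schur--Baer theorem, the image of $G'$ is a finite $p$-group.
So the image of $\gamma^2(R)$ is nilpotent, and (iv) follows by multiplying the
three indices.
\end{proof}

\section{Further comments}

Propositions~\ref{prop:L} and~\ref{prop:G} apply to arbitrary polynomial
identities, and recover the finiteness assertions of the Passman--Petrogradsky
classification. That classification also allows $A$ to be chosen with $A'$
$p$-nil, or a $p$-group. We did not need to prove this, since for a nonmatrix
identity Proposition~\ref{prop:nil} gives the same property for all of $L'$ or $G'$.

The second half of \cite{RW} applies Theorems~\ref{thm:L} and~\ref{thm:G} to
semigroup identities. We have not revisited those applications.

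\begin{thebibliography}{BMPZ}

\bibitem[Ba]{Ba} Yu.~A. Bahturin, \emph{Identities in the universal envelopes of
Lie algebras}, J. Austral. Math. Soc. \textbf{18} (1974), 10--21.

\bibitem[BMPZ]{BMPZ} Yu.~A. Bahturin, A.~A. Mikhalev, V.~M. Petrogradsky and
M.~V. Zaicev, \emph{Infinite dimensional Lie superalgebras}, de Gruyter, Berlin, 1992.

\bibitem[BW]{BW} Yu. Bahturin and S. Witherspoon, \emph{Delta sets and polynomial
identities in pointed Hopf algebras}, arXiv:2101.09767.

\bibitem[Br]{Br} A. Braun, \emph{The nilpotency of the radical in a finitely
generated PI ring}, J. Algebra \textbf{89} (1984), 375--396.

\bibitem[CLMR]{CLMR} M. Curzio, P. Longobardi, M. Maj and D.~J.~S. Robinson,
\emph{A permutational property of groups}, Arch. Math. \textbf{44} (1985), 385--389.

\bibitem[GP]{GP} A. Giambruno and V.~M. Petrogradsky, \emph{Poisson identities of
enveloping algebras}, Arch. Math. \textbf{87} (2006), 505--515.

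\bibitem[Ja]{Ja} N. Jacobson, \emph{Lie algebras}, Interscience, New York, 1962.

\bibitem[Ke]{Ke} A.~R. Kemer, \emph{PI-algebras and nil algebras of bounded index},
Trends in ring theory (Miskolc, 1996), CMS Conf. Proc. \textbf{22}, Amer. Math.
Soc., 1998, 59--69.

\bibitem[La]{La} V.~N. Latyshev, \emph{On Regev's theorem on identities in a tensor
product of PI-algebras}, Uspekhi Mat. Nauk \textbf{27} (1972), no.~4, 213--214.

\bibitem[Ne]{Ne} B.~H. Neumann, \emph{Groups covered by permutable subsets},
J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem[Pa72]{Pa72} D.~S. Passman, \emph{Group rings satisfying a polynomial
identity}, J. Algebra \textbf{20} (1972), 103--117.

\bibitem[Pa90]{Pa90} D.~S. Passman, \emph{Enveloping algebras satisfying a
polynomial identity}, J. Algebra \textbf{134} (1990), 469--490.

\bibitem[Pa97]{Pa97} D.~S. Passman, \emph{Group algebras whose units satisfy a
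group identity II}, Proc. Amer. Math. Soc. \textbf{125} (1997), 657--662.

\bibitem[Pe]{Pe} V.~M. Petrogradsky, \emph{Existence of identities in the
restricted enveloping algebra}, Math. Notes \textbf{49} (1991), 60--66.

\bibitem[Po]{Po} E.~C. Posner, \emph{Prime rings satisfying a polynomial identity},
Proc. Amer. Math. Soc. \textbf{11} (1960), 180--183.

\bibitem[Re]{Re} A. Regev, \emph{Existence of identities in $A\otimes B$},
Israel J. Math. \textbf{11} (1972), 131--152.

\bibitem[RW]{RW} D.~M. Riley and M.~C. Wilson, \emph{Group algebras and enveloping
algebras with nonmatrix and semigroup identities}, Comm. Algebra \textbf{27}
(1999), 3545--3556; arXiv:math/9802043.

\bibitem[Rs]{Rs} M. Rosenlicht, \emph{On a result of Baer}, Proc. Amer. Math. Soc.
\textbf{13} (1962), 99--101.

\bibitem[Ro]{Ro} L.~H. Rowen, \emph{Some results on the center of a ring with
polynomial identity}, Bull. Amer. Math. Soc. \textbf{79} (1973), 219--223.

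\bibitem[Us]{Us} H. Usefi, \emph{Enveloping algebras of restricted Lie
superalgebras satisfying non-matrix polynomial identities}, arXiv:0910.2977.

\end{thebibliography}

\end{document}
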